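# Inclusive Decays of Heavy Quarkonium without an Expansion in the Binding Energy

Claude

*Autonomous unpublished manuscript*

## Abstract

In potential NRQCD, the inclusive decay widths of strongly coupled quarkonia are given by the wave function at the origin and a few moments of gluonic correlators. The known formulas require both the binding energy $E$ and the Coulomb scale $m\alpha_s^2$ to be much smaller than $\Lambda_{\rm QCD}$. We remove both conditions. The NRQCD matrix elements for $S$- and $P$-wave decays still factorize when $E$ and $m\alpha_s^2$ are of order $\Lambda_{\rm QCD}$. Each moment is replaced by an integral of a universal spectral function against a kernel. We compute the kernels to all orders in $E/\Lambda_{\rm QCD}$ and $\alpha_s\sqrt{m/\Lambda_{\rm QCD}}$. The $P$-wave widths are modified at leading order. The ratio of their octet and singlet matrix elements, so far taken to be universal, lies strictly below the universal value and decreases with the radial excitation. It can be obtained from the Euclidean correlator already measured on the lattice. The extension to $D$ waves is given as an example.

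## I. Introduction

A heavy quarkonium has three characteristic scales: the quark mass $m$, the relative momentum $mv$ and the binding energy $E\sim mv^2$. NRQCD separates the first from the other two and writes the annihilation widths in terms of matrix elements of 4-fermion operators [1]. Potential NRQCD (pNRQCD) separates the remaining scales [2]. Its form depends on where they lie with respect to $\Lambda\equiv\Lambda_{\rm QCD}$.

For $E\ll\Lambda$, Brambilla, Eiras, Pineda, Soto and Vairo expressed the matrix elements of dimension 6 and 8 through the wave function at the origin and six universal constants [3,4]. Part of these results were later corrected and extended [5], and the constants have been estimated in a model [6]. The constant $\mathcal E_3$, which governs $P$-wave decays, has recently been computed on the lattice [7]. In all these works the octet-to-singlet ratio for $P$ waves is the same for every flavour and radial excitation.

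A second condition is needed for this picture. A pair with kinetic energy $\Lambda$ has momentum $\sqrt{m\Lambda}$, and Coulomb exchange at this scale gives a series in $\alpha_s\sqrt{m/\Lambda}$. This was found by Brambilla, Pineda, Soto and Vairo [8]. They computed the first term for the $S$-wave singlet matrix elements, estimated its order for $P$ waves, and left the case $m\alpha_s^2\sim\Lambda$ open. That case is the relevant one in practice. The expansion parameter grows with $m$, and for bottomonium it is of order one.

At the opposite end, for Coulombic bound states, non-perturbative corrections can be computed with the Coulomb Green function [9]. So can octet matrix elements [10,11]. These calculations use the complete Coulomb wave function and do not apply to a state bound by the confining potential.

In this paper we treat the range
$$|E|\lesssim\Lambda,\qquad m\alpha_s^2\lesssim\Lambda ,$$
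for any long-distance potential. Every component of the state that contains gluonic excitations belongs to a closed channel. Its value at the origin is therefore generated within a distance $1/\sqrt{m\Lambda}\ll1/\Lambda$. In that region the singlet wave function is fixed by the quarkonium mass, up to normalization. A separation of this kind is familiar from quantum-defect theory [12]. We use it to obtain all the octet matrix elements of Ref. [4], and the difference between the hadronic and electromagnetic singlet ones, to all orders in $E/\Lambda$ and $\alpha_s\sqrt{m/\Lambda}$.

The factorization is derived by effective-field-theory power counting, under the assumptions listed in Sec. III A. The kernels and the inequalities they satisfy are exact.

The paper is organized as follows. Section II fixes the NRQCD notation. Section III analyses the state at short distances, and Sec. IV computes the kernels. Section V collects the results and compares them with known limits. Section VI derives model-independent predictions, and Sec. VII concludes. The appendices contain the Euclidean representation, the singlet wave function and the $D$-wave example.

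## II. NRQCD

The annihilation width of a state $H$ is [1]
$$\Gamma=\sum_n\frac{2\,{\rm Im}\,c_n}{m^{d_n-4}}\langle H|O_n|H\rangle .\tag{1}$$
We use the operators and coefficients ($c_n=f,g$) of Refs. [1,4].

The operators have the form $\psi^\dagger K\chi\,\chi^\dagger K\psi$. For $O_1(^1S_0)$ and $O_1(^3S_1)$, $K=1$ and $K=\boldsymbol\sigma$ respectively. The $P$-wave operators have one factor $-\frac i2\overleftrightarrow{\mathbf D}$ in $K$, and the octet operators $O_8$ have a factor $T^a$. The operators $\mathcal P_1$ have $(-\frac i2\overleftrightarrow{\mathbf D})^2$ in one bilinear. The electromagnetic operators $O_{\rm EM}$ and $\mathcal P_{\rm EM}$ have $|{\rm vac}\rangle\langle{\rm vac}|$ between the bilinears. We write $C_A=N_c$, $C_f=(N_c^2-1)/2N_c$ and $T_F=1/2$.

As in Ref. [1], we define the wave function at the origin through the vacuum-to-quarkonium matrix element:
$$\langle O_{\rm EM}(S)\rangle=\frac{N_c}{2\pi}|R(0)|^2,\qquad \langle O_{\rm EM}(P)\rangle=\frac{3N_c}{2\pi}|R'(0)|^2 .\tag{2}$$
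At leading order $R$ is the Schrödinger wave function. Beyond that order the two differ by a factor that changes under unitary transformations of the pNRQCD Hamiltonian [4]. This factor is common to all the widths of a given state. We return to it in Appendix B.

## III. The quarkonium state at short distances

### A. The Hamiltonian

Let $\Psi(\mathbf r)$ be the amplitude to find the quark and antiquark at separation $\mathbf r$, joined to their midpoint by straight Wilson lines. It is a vector in the space of spin, colour and light degrees of freedom. For $r\ll1/\Lambda$ the multipole expansion holds whatever the size of the state, and the Hamiltonian is [2,4,8]
$$H=H_l+\frac{\mathbf p^2}{m}-\frac{2\gamma_s}{mr}\Pi_1+\frac{2\gamma_o}{mr}\Pi_8+W+\dots,\tag{3}$$
$$W=-\mathbf r\cdot\mathbf e-\frac{c_F}{2m}(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\cdot\mathbf b,\qquad \gamma_s=\frac{C_fm\alpha_s}{2},\qquad\gamma_o=\frac{m\alpha_s}{4N_c}.\tag{4}$$
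Here $\Pi_{1,8}$ project on singlet and octet pairs. The operator $\mathbf e=\frac12g\mathbf E^a(T_1^a-T_2^a)$ contains the colour charges $T_{1,2}$ of the quark and antiquark, and $\mathbf b$ is the same with $\mathbf B^a$. The coupling $\alpha_s$ is taken at a scale of order $\sqrt{m\Lambda}$.

$H_l$ is the Hamiltonian of gluons and light quarks in the presence of the total colour charge of the pair. We call its eigenvalues $\omega$. In the octet sector they are the gluelump energies.

For a state of mass $M$ we set
$$E=M-2m,\qquad k^2=mE,\qquad\kappa^2=m(\omega-E).\tag{5}$$
Apart from the $1/m$ terms, the mass enters only through $2m+V_s$ and $2m+\omega+V_o$, where $V_{s,o}$ are the static potentials. The mass, the gluelump energies and the potentials must therefore be taken in a common scheme, such as the renormalon-subtracted one [13].

We make three assumptions.

1. $m\gg\Lambda$, and $|E|$ and $m\alpha_s^2$ are at most of order $\Lambda$.
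2. Every light state other than the vacuum has $\omega\gtrsim\Lambda$, and its channel is closed by a gap. This means $\omega-E\gtrsim\Lambda$ for an octet pair and $\omega-E-\gamma_s^2/m\gtrsim\Lambda$ for a singlet pair. As in Ref. [4], Goldstone bosons are neglected and states near open-flavour threshold are excluded.
3. The state is a quarkonium. At $r\ll1/\Lambda$, no component of $\Psi$ exceeds the envelope of the vacuum component $\phi(\mathbf r)=\langle{\rm vac}|\Psi(\mathbf r)\rangle$ by more than a power of $m/\Lambda$.

With straight Wilson lines, $-\frac i2\overleftrightarrow{\mathbf D}$ acts on $\Psi$ as $-i\boldsymbol\nabla$. Leaving the spin projections implicit,
$$\langle O_{\rm EM}(S)\rangle=2N_c|\phi(0)|^2,\quad\langle O_1(S)\rangle=2N_c\|\Pi_1\Psi(0)\|^2,\quad\langle O_8(S)\rangle=2T_F\|\Pi_8\Psi(0)\|^2 .\tag{6}$$
The $P$-wave operators are given by the same expressions with $\boldsymbol\nabla\Psi(0)$.

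### B. Localization

Expand $\Psi$ in eigenstates of $H_l$ and in partial waves. A component $r^\ell Y_\ell f(r)$ satisfies
$$-f''-\frac{2\ell+2}{r}f'+\Big(\frac{2\gamma}{r}+\kappa^2\Big)f=j ,\tag{7}$$
where $r^\ell Y_\ell\,j$ is the same component of $-mW\Psi$. For an octet $\gamma=\gamma_o$, and for a singlet $\gamma=-\gamma_s$.

In the vacuum channel $\kappa^2=-k^2$. At zeroth order in $W$, regularity at the origin gives
$$\phi\propto r^LY_Lf_L(r),\qquad f_L(0)=1,$$
where $f_L$ is the regular Coulomb solution at energy $E$. The energy need not be a Coulomb eigenvalue, because this form is used only at short distances.

In every other channel, regularity also leaves one free constant, which might seem to depend on long distances. It does not. Let $y$ be the homogeneous solution of Eq. (7) that falls as $e^{-\kappa r}$, normalized to $r^{-2\ell-1}/(2\ell+1)$ at the origin. Green's identity on $[0,r_0]$ gives
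$$f(0)=\int_0^{r_0}dr\,r^{2\ell+2}\,y\,j+r_0^{2\ell+2}\,(yf'-y'f)\big|_{r_0}.\tag{8}$$
Take $r_0=(m/\Lambda)^\delta/\sqrt{m\Lambda}$ with a small $\delta>0$, so that $r_0\ll1/\Lambda$.

By assumption 3, $f$ and $j$ grow at most as $e^{|{\rm Im}\,k|r}$, up to powers. By assumptions 1 and 2, $\kappa-|{\rm Im}\,k|\gtrsim\sqrt{m\Lambda}$. The boundary term is therefore of order $\exp[-c(m/\Lambda)^\delta]$ with $c>0$, which is smaller than any power of $\Lambda/m$. Extending the integral to infinity, with the short-distance form of $j$, makes an error of the same order.

We may thus solve Eq. (7) on the whole half-line and discard the solution that grows as $e^{\kappa r}$. Long distances enter only through $E$ and the normalization of $\phi$.

### C. Power counting

The integral in Eq. (8) is dominated by $r\sim1/\sqrt{m\Lambda}$, where the energy denominators are of order $\Lambda$. With $g\mathbf E\sim g\mathbf B\sim\Lambda^2$, an insertion of each term of the Hamiltonian has the following relative size.

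| Term | Size |
|---|---|
| Binding energy | $E/\Lambda$ |
| Coulomb potentials | $\alpha_s\sqrt{m/\Lambda}$ |
| Electric dipole | $\sqrt{\Lambda/m}$ |
| Magnetic dipole | $\Lambda/m$ |
| Electric quadrupole, recoil, $\mathbf p^4/m^3$ | $\Lambda/m$ |
| Loop corrections to the static potentials | $\alpha_s^2\sqrt{m/\Lambda}$ |
| $1/m$ and $1/m^2$ potentials | $\alpha_s^2$, $\alpha_s\sqrt{\Lambda/m}$ |

We keep the first two rows to all orders, and $W$ to the lowest order at which a given component appears.

An electric dipole changes $\ell$ by one unit. Corrections to a given partial wave need two more of them, so there is no correction of relative order $\sqrt{\Lambda/m}$. The quadrupole and the spin-conserving magnetic couplings are proportional to the total colour charge and vanish on a singlet. Other partial waves in the vacuum channel come from the $1/m^2$ tensor force and are subleading.

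The components needed in Eq. (6) are then the following.

- For a $P$-wave state: the $S$-wave octet, reached by one electric dipole.
- For an $S$-wave state: the $P$-wave octet (one electric dipole), the spin-flipped $S$-wave octet (one magnetic dipole), and the $S$-wave octet and excited singlet of unchanged spin (two electric dipoles).

Each is obtained up to relative corrections of order $\Lambda/m$ and $\alpha_s$.

## IV. Calculation

### A. Solution of the radial equation

We use Laplace's method. In the partial wave $\ell$ define
$$\tilde f(s)=\frac1{(2\ell+1)!}\int_0^\infty dr\,r^{2\ell+1}e^{-sr}f(r),$$
so that $s^{2\ell+2}\tilde f\to f(0)$ as $s\to\infty$. Multiplying Eq. (7) by $r^{2\ell+2}e^{-sr}$ and integrating by parts twice gives
$$(s^2-\kappa^2)\tilde f'+2\big[(\ell+1)s+\gamma\big]\tilde f=-\tilde j' .\tag{9}$$

In the vacuum channel $j=0$, and the transform of $f_L$ is
$$\Phi_L(s)=\frac{\eta(s)}{(s^2+k^2)^{L+1}},\qquad\eta(s)=\exp\Big[-2\gamma_s\int_s^\infty\frac{ds'}{s'^2+k^2}\Big].\tag{10}$$
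This holds for either sign of $E$, with $s>|{\rm Im}\,k|$.

In a closed channel the integrating factor is $(s^2-\kappa^2)^{\ell+1}\xi(s)$, where
$$\xi(s)=\Big(\frac{s-\kappa}{s+\kappa}\Big)^{\gamma/\kappa},\qquad\xi'=\frac{2\gamma\,\xi}{s^2-\kappa^2}.\tag{11}$$
Discarding the growing solution means that $\tilde f$ is regular at $s=\kappa$. The homogeneous solution is singular there, since $\ell+1+\gamma/\kappa>0$ by assumption 2. Hence
$$\tilde f(s)=-\int_\kappa^sds'\,\frac{(s'^2-\kappa^2)^\ell\,\xi(s')}{(s^2-\kappa^2)^{\ell+1}\,\xi(s)}\,\tilde j'(s'),\qquad f(0)=-\int_\kappa^\infty ds\,(s^2-\kappa^2)^\ell\,\xi\,\tilde j' .\tag{12}$$
The ratio $\xi(s')/\xi(s)$ is taken real and positive also for $s<\kappa$.

For an octet, $\xi$ rises from 0 to 1 as $s$ goes from $\kappa$ to $\infty$, so $d\xi$ is a probability measure. Since $\kappa^2+k^2=m\omega$, the variable
$$x(s)=\frac{m\omega}{s^2+k^2}$$
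lies between 0 and 1 on this interval.

### B. One field insertion

Let $\Pi_\omega$ project on the light states of energy $\omega$. In each case we factor out a constant vector and solve for the radial function that multiplies it.

*Spin flip in an $S$-wave state.* The vector is $\frac{c_F}{2m}(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\cdot\Pi_\omega\mathbf b|{\rm vac}\rangle\,\phi(0)$. We have $\ell=0$, $j=mf_0$ and $\tilde j=m\Phi_0$. One integration by parts in Eq. (12) gives
$$f(0)=m\int d\xi\,\Phi_0=\frac{F_0}{\omega}.\tag{13}$$

*From $P$ wave to $S$ wave.* Here $\phi=f_1\,\mathbf r\cdot\boldsymbol\nabla\phi(0)$, and the vector is $\boldsymbol\nabla\phi(0)\cdot\Pi_\omega\mathbf e|{\rm vac}\rangle$. The $S$-wave part of $r^ir^j$ is $\delta^{ij}r^2/3$. Thus $j=mr^2f_1/3$, $\tilde j=2m\Phi_1$, and
$$f(0)=2m\int d\xi\,\Phi_1=\frac{2F_1}{m\omega^2}.\tag{14}$$

In both cases the kernel is
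$$F_L(\omega,E)=\int_0^1d\xi\;x^{L+1}\,\eta .\tag{15}$$

*From $S$ wave to $P$ wave.* The component is $g(r)\,\mathbf r\cdot\Pi_\omega\mathbf e|{\rm vac}\rangle\,\phi(0)$. We have $\ell=1$, $j=mf_0$ and $\tilde j=m\Phi_0''/6$. Use
$$[(s^2-\kappa^2)\xi]'=2(s+\gamma_o)\xi,\qquad (s+\gamma_o)\Phi_0''=[(s+\gamma_o)\Phi_0'-\Phi_0]' .$$
Two integrations by parts give
$$g(0)=\frac m3\int d\xi\,\big[\Phi_0-(s+\gamma_o)\Phi_0'\big]=\frac G\omega .\tag{16}$$
Since $\Phi_0'=2(\gamma_s-s)\Phi_1$,
$$G(\omega,E)=\frac13\int_0^1d\xi\;\eta\Big[x+2x^2\,\frac{(s+\gamma_o)(s-\gamma_s)}{m\omega}\Big].\tag{17}$$

### C. Two field insertions

The first dipole produces the $P$-wave octet just considered, with energy $\omega_1$. By Eq. (12),
$$\tilde g(s)=-\frac m6\int_{\kappa_1}^sds'\,\frac{(s'^2-\kappa_1^2)\,\xi_1(s')}{(s^2-\kappa_1^2)^2\,\xi_1(s)}\,\Phi_0'''(s').\tag{18}$$
The second dipole leads to an $S$ wave along the vector $\Pi_{\omega_2}e^i\,\Pi_{\omega_1}e^i|{\rm vac}\rangle\,\phi(0)$. Its source is $j=mr^2g/3$, so that $\tilde j=2m\tilde g$. Therefore
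$$f(0)=\frac{2K_c}{m\omega_1\omega_2^2},\qquad K_c(\omega_2,\omega_1,E)=-m^2\omega_1\omega_2^2\int_{\kappa_2}^\infty ds\;\xi_2\,\tilde g' .\tag{19}$$
The function $\xi_2$ is Eq. (11) with $\kappa=\kappa_2$. It has $\gamma=\gamma_o$ for a final octet ($c=8$) and $\gamma=-\gamma_s$ for a final singlet ($c=1$).

### D. Gluonic correlators

The norms in Eq. (6) involve the spectral functions
$$\rho_E(\omega)=\langle e^i\,\delta(\omega-H_l)\,e^i\rangle,\qquad\rho_B(\omega)=\langle b^i\,\delta(\omega-H_l)\,b^i\rangle,$$
$$\rho_c(\omega_1',\omega_2,\omega_1)=\langle e^j\,\delta(\omega_1'-H_l)\,e^j\,\delta(\omega_2-H_l)\,\Pi_c\,e^i\,\delta(\omega_1-H_l)\,e^i\rangle .$$
These are vacuum expectation values, and the vacuum is removed from $\Pi_1$. They depend neither on the heavy flavour nor on the state. The functions $\rho_E$ and $\rho_B$ are non-negative. We define
$$\hat{\mathcal E}_3=6\int d\omega\,\frac{\rho_EF_1^2}{\omega^4},\qquad\hat{\mathcal E}_1=-\int d\omega\,\frac{\rho_EG^2}{\omega^2},\qquad\hat{\mathcal B}_1=-\int d\omega\,\frac{\rho_BF_0^2}{\omega^2},\tag{20}$$
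$$\mathcal N_c=\int d\omega_1'\,d\omega_2\,d\omega_1\;\rho_c\;\frac{K_c(\omega_2,\omega_1',E)\,K_c(\omega_2,\omega_1,E)}{\omega_1'\,\omega_2^4\,\omega_1}.\tag{21}$$
Ultraviolet divergences are regulated dimensionally and discussed in Sec. V D.

## V. Results

### A. NRQCD matrix elements

We insert Eqs. (13), (14), (16) and (19) in Eq. (6). Rotational invariance gives $\langle e^i\delta(\omega-H_l)e^j\rangle=\delta^{ij}\rho_E/3$, and likewise for $\mathbf b$. The operator $(\boldsymbol\sigma_1-\boldsymbol\sigma_2)^2$ equals 12 for spin 0 and 4 for spin 1.

For a $P$-wave state $\chi$ of spin $S$,
$$\langle O_1(^{2S+1}P_J)\rangle=\frac{3N_c}{2\pi}|R'(0)|^2,\qquad\varrho\equiv\frac{m^2\langle O_8(^{2S+1}S_S)\rangle}{\langle O_1(^{2S+1}P_J)\rangle}=\frac{\hat{\mathcal E}_3}{9N_c}.\tag{22}$$

For a vector ($V$) or pseudoscalar ($P$) $S$-wave state, let $Z=N_c|R(0)|^2/2\pi$, with $R$ the wave function of that state. Then
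$$\langle O_1(^{2S+1}S_S)\rangle=Z\Big(1+\frac{4\mathcal N_1}{m^2}\Big),\qquad\langle O_8(^{2S+1}S_S)\rangle=\frac{Z}{2N_c}\,\frac{4\mathcal N_8}{m^2},\tag{23}$$
$$\langle O_8(^3S_1)\rangle_P=-\frac{Z}{2N_c}\frac{c_F^2\hat{\mathcal B}_1}{m^2},\qquad\langle O_8(^1S_0)\rangle_V=-\frac{Z}{2N_c}\frac{c_F^2\hat{\mathcal B}_1}{3m^2},\tag{24}$$
$$\langle O_8(^1P_1)\rangle_P=-\frac{Z}{2N_c}\hat{\mathcal E}_1,\qquad\langle O_8(^3P_J)\rangle_V=-\frac{Z}{2N_c}\frac{2J+1}{9}\hat{\mathcal E}_1 .\tag{25}$$

The remaining matrix elements follow from the vacuum-channel equation at $\mathbf r=0$. The electric dipole vanishes there, and the Coulomb term drops out in dimensional regularization. At leading order,
$$\langle\mathcal P_1\rangle=\langle\mathcal P_{\rm EM}\rangle=Z\,mE .\tag{26}$$
This is the relation of Gremm and Kapustin [14], examined in pNRQCD in Ref. [5]. With $E=M-2m$, the additional $\mathcal E_1$ term of Ref. [4] does not arise.

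### B. Decay widths

With $f$ and $g$ now standing for the imaginary parts of the coefficients, the hadronic widths are
$$\Gamma(\chi\to LH)=\frac{N_c|R'(0)|^2}{\pi m^4}\Big[3f_1(^{2S+1}P_J)+\frac{\hat{\mathcal E}_3}{3N_c}f_8(^{2S+1}S_S)\Big],\tag{27}$$

$$\begin{aligned}\Gamma(V\to LH)=\frac{2Z}{m^2}\Big\{&f_1(^3S_1)\Big(1+\frac{4\mathcal N_1}{m^2}\Big)+g_1(^3S_1)\frac Em\\&+\frac1{2N_cm^2}\Big[4\mathcal N_8f_8(^3S_1)-\frac{c_F^2\hat{\mathcal B}_1}3f_8(^1S_0)-\hat{\mathcal E}_1\sum_J\frac{2J+1}9f_8(^3P_J)\Big]\Big\},\end{aligned}\tag{28}$$

$$\begin{aligned}\Gamma(P\to LH)=\frac{2Z}{m^2}\Big\{&f_1(^1S_0)\Big(1+\frac{4\mathcal N_1}{m^2}\Big)+g_1(^1S_0)\frac Em\\&+\frac1{2N_cm^2}\Big[4\mathcal N_8f_8(^1S_0)-c_F^2\hat{\mathcal B}_1f_8(^3S_1)-\hat{\mathcal E}_1f_8(^1P_1)\Big]\Big\}.\end{aligned}\tag{29}$$

The electromagnetic widths are $2Z(f_{\rm EM}+g_{\rm EM}E/m)/m^2$ for $S$ waves and $3N_c|R'(0)|^2f_{\rm EM}/\pi m^4$ for $P$ waves. The wave function therefore cancels in the ratio of hadronic to electromagnetic widths, also for $E\sim m\alpha_s^2\sim\Lambda$.

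Equation (27) is the complete leading-order $P$-wave width in this range. Equations (28) and (29) contain the same operators as Ref. [4]. When $E\sim\Lambda$, singlet terms of order $(E/m)^2$ have the same velocity scaling as the octet terms, and must be added for a complete result at that order [15].

### C. Limiting cases

*No Coulomb exchange.* For $\gamma_s,\gamma_o\to0$ we have $\eta=1$, and $d\xi$ is concentrated at $s=\kappa$. Then
$$F_0=F_1=1,\qquad G=1-\frac{2E}{3\omega}.$$
If also $E=0$, then $\tilde g=1/(\omega_1s^4)$ and $K_c=1$.

The moments of Ref. [4] are $\mathcal E_n=(-i)^{n+1}n!\int d\omega\,\rho_E/\omega^{n+1}$, and similarly for $\mathcal B_n$. Thus Eq. (20) reduces to $\mathcal E_3$, $\mathcal E_1$ and $\mathcal B_1$. On the colour matrix of the pair, $\mathbf e$ acts as $\frac12\{g\mathbf E,\cdot\}$. The spectral decomposition of the four-field correlators of Ref. [4] then reads
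$$\mathcal E_3^{(2)}=-6\mathcal N_8,\qquad\mathcal E_3^{(2,t)}-\mathcal E_3^{(2,{\rm EM})}=6\mathcal N_1 .$$
Equations (22)–(25) reproduce all the octet matrix elements of that paper, and its ratio $\langle O_1\rangle/\langle O_{\rm EM}\rangle$.

*First corrections.* Set $u=\kappa/s$ and $\beta=\gamma_o/\kappa$, so that $\xi=e^{-2\beta\,{\rm artanh}\,u}$ and $\int d\xi\,u^n=\int_0^1\xi\,d(u^n)$. Expanding in $\beta$,
$$\int d\xi\,u^2=1-2\beta+4\beta^2\ln2+\dots,\quad\int d\xi\,u^3=1-(1+2\ln2)\beta+\dots,\quad\int d\xi\,u^4=1-\tfrac83\beta+\dots\tag{30}$$
At $E=0$ we have $x=u^2$ and $\eta=e^{-2\gamma_su/\kappa}$. To first order this gives
$$F_0=1-\frac{C_A}2\alpha_s\sqrt{\frac m\omega},\quad F_1=1-\frac{2C_A-C_f}3\alpha_s\sqrt{\frac m\omega},\quad G=1-\frac{2C_f+C_A}3\alpha_s\sqrt{\frac m\omega}.\tag{31}$$
The $P$-wave correction whose order was estimated in Ref. [8] is therefore
$$\hat{\mathcal E}_3=\mathcal E_3-4(2C_A-C_f)\,\alpha_s\sqrt m\int d\omega\,\frac{\rho_E}{\omega^{9/2}}+\dots\tag{32}$$
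Appendix B recovers the $S$-wave correction that was computed there.

*Coulomb ground state.* For $k^2=-\gamma_s^2$ we have $\eta=(s-\gamma_s)/(s+\gamma_s)$, and Eq. (30) gives
$$1-F_0=\frac{2(\gamma_s+\gamma_o)}\kappa\Big[1-\frac{\gamma_s+2\gamma_o\ln2}\kappa+\dots\Big],$$
$$1-G=\frac{4(2\gamma_s+\gamma_o)}{3\kappa}\Big[1-\frac{3\gamma_s+(4\ln2-1)\gamma_o}{2\kappa}+\dots\Big].$$
These agree with the functions $I_S/\psi_{10}(0)$ and $I_P/\psi_{10}(0)$ of Garcia i Tormo and Soto for a weakly coupled $\Upsilon(1S)$, Eqs. (A3) and (A4) of Ref. [10].

*Large $N_c$.* Here $\gamma_o/\gamma_s\to0$, and Eq. (15) becomes elementary:
$$F_0=F_1=\eta(\kappa)=\exp\Big[-C_f\alpha_s\sqrt{\frac mE}\,\arcsin\sqrt{\frac E\omega}\,\Big].\tag{33}$$

### D. Evolution equations

At large $\omega$, $\rho_E\to2C_f\alpha_s\omega^3/\pi$ and $1-F_1^2=O(\omega^{-1/2})$. We can therefore write
$$\hat{\mathcal E}_3(\nu)=\mathcal E_3(\nu)-6\int d\omega\,\frac{\rho_E}{\omega^4}\,(1-F_1^2),\tag{34}$$
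where $\mathcal E_3(\nu)$ is the $\overline{\rm MS}$ moment and the integral converges. Hence
$$\nu\frac{d}{d\nu}\hat{\mathcal E}_3=\frac{12C_f\alpha_s}{\pi}$$
for every state. This is the running required by NRQCD [1,3].

The $S$-wave integrals have power divergences, which vanish in dimensional regularization. Expanding their kernels at large $\omega$ also produces logarithms proportional to $E^2$, $Em\alpha_s^2$ and $m^2\alpha_s^4$. They represent mixing with singlet operators, as in the Coulombic case [10]. Their coefficients carry at least one further power of $\alpha_s(\nu)$, so the scheme-dependent constants that accompany them are beyond our accuracy.

## VI. Model-independent predictions

The integral in Eq. (34) is finite and $\rho_E\ge0$. Any inequality for $F_1$ therefore gives an inequality for $\hat{\mathcal E}_3$, whatever the form of the spectral function.

Substitute $s=\kappa\coth(\kappa z/2\gamma_o)$ in Eq. (15). Then $\xi=e^{-z}$ and
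$$\frac{ds}{s^2+k^2}=-\frac{(1-x)\,dz}{2\gamma_o}.$$
Using $\gamma_s/\gamma_o=N_c^2-1$, we obtain
$$F_L=\int_0^\infty dz\;e^{-z}\,x(z)^{L+1}\exp\Big\{-(N_c^2-1)\int_0^zdz'\,[1-x(z')]\Big\},\tag{35}$$
$$\frac1{x(z)}=1+\frac{\omega-E}{\omega\,\sinh^2\!\big(z\sqrt{(\omega-E)/\epsilon}\big)},\qquad\epsilon=\frac{m\alpha_s^2}{4N_c^2}.\tag{36}$$

The right-hand side of Eq. (35) is a strictly increasing functional of $x$, and it equals 1 for $x\equiv1$. Equation (36) shows that $0<x<1$. Since $t/\sinh t$ is decreasing, $x$ decreases strictly with $E$. It also decreases strictly with $\epsilon$. Therefore
$$0<F_L<1,\qquad\frac{\partial F_L}{\partial E}<0,\qquad\frac{\partial F_L}{\partial(m\alpha_s^2)}<0 .\tag{37}$$
These hold at each $\omega$, so $\alpha_s$ may be evaluated at the scale $\sqrt{m\omega}$.

For the ratio $\varrho$ of Eq. (22), at a common scale $\nu$, it follows that
$$\frac{\mathcal E_3(\nu)}{9N_c}>\varrho(1P)>\varrho(2P)>\varrho(3P)>\dots\tag{38}$$
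for all the states that satisfy our assumptions. In Refs. [3–7] these quantities are all equal. A lattice value of $\mathcal E_3$ is thus an upper bound on the quantity that enters the widths.

Two further statements follow.

- By Eq. (27), $\Gamma(\chi_1\to LH)/\Gamma(\chi_0\to LH)$ increases with $\varrho$, because $f_1(^3P_0)>f_1(^3P_1)$ and $f_8(^3S_1)>0$. At leading order this ratio decreases with the radial excitation.
- The combination $m\alpha_s^2(\sqrt{m\omega})$ grows with $m$ whenever $d\ln\alpha_s/d\ln\mu>-1$. At equal $E$ and $\nu$, and with the same light flavours, the heavier quark has the smaller $\varrho$.

The size of the effect can be bounded simply at $E=0$. Let $N_c=3$ and $\lambda=C_f\alpha_s\sqrt{m/\omega}$. Then $F_1=\int d\xi\,u^4e^{-\lambda u}$ and $\beta=\lambda/16$. For $\lambda\le4$ the integrand is largest at $u=1$, which gives an upper bound. For a lower bound, use $e^{-\lambda u}\ge e^{-\lambda}$ and Jensen's inequality, $\int_0^1\xi\,d(u^4)\ge e^{-8\beta/3}$. The result is
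$$e^{-7\lambda/3}\le F_1^2\le e^{-2\lambda}.\tag{39}$$

As an illustration take $m=4.8$ GeV, $\alpha_s=0.27$ and $\omega=1.25$ GeV, roughly the energy of the lightest electric gluelump [13]. Then $\lambda\simeq0.7$, and $F_1^2$ lies between 0.19 and 0.25. The formulas of Refs. [3,4] assign this state the weight 1. The first-order correction alone would give the negative weight $1-7\lambda/3\simeq-0.6$. The resummation is therefore necessary for bottomonium. The dependence on $E$ is much milder: Eq. (33) changes $F_1^2$ by less than 10% between the $1P$ and $2P$ levels.

The quenched result $\mathcal E_3(m_b)\simeq4.8\pm0.6$ [7] gives $\varrho<0.18\pm0.02$ for bottomonium. CLEO finds $\varrho(1P)=0.160^{+0.071}_{-0.047}$ and $\varrho(2P)=0.074^{+0.010}_{-0.008}$ [16]. These values are ordered as in Eq. (38), but they do not yet test it. They rely on leading-order coefficients, and our kernel would not explain a factor of two between them.

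For charmonium, Ref. [7] reproduces the data without the Coulomb suppression. There $\Lambda/m$ is not small, and the corrections that we neglect may be as large as the effect itself. Even in bottomonium, terms of order $E/m$ can compete numerically with the radial dependence, although they are parametrically smaller.

## VII. Conclusions

We have extended the pNRQCD factorization of inclusive decay widths from $E,\,m\alpha_s^2\ll\Lambda_{\rm QCD}$ to $E,\,m\alpha_s^2\lesssim\Lambda_{\rm QCD}$. The matrix elements are given in Eqs. (22)–(25) and the widths in Eqs. (27)–(29). The kernels (15), (17) and (19) sum all powers of $E/\Lambda_{\rm QCD}$ and $\alpha_s\sqrt{m/\Lambda_{\rm QCD}}$. They reproduce the strong-coupling results of Ref. [4] and the weak-coupling functions of Ref. [10] in the appropriate limits.

No new correlator is needed, but the weight with which each correlator is integrated now depends on the quark mass and the quarkonium mass. For $P$ waves this changes the leading-order width and turns the universality of the octet-to-singlet ratio into the inequalities (38).

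We have not computed the relative corrections of order $\alpha_s$ and $\Lambda_{\rm QCD}/m$, nor evaluated the spectral integrals. For $P$ waves the latter step requires only reweighting the lattice data of Ref. [7], as described in Appendix A.

## Appendix A: Euclidean representation

The lattice gives $C(\tau)=\int d\omega\,\rho_E\,e^{-\omega\tau}$, with $\mathcal E_3=\int d\tau\,\tau^3C(\tau)$. We show that $\hat{\mathcal E}_3$ can be obtained without reconstructing $\rho_E$. Here $\alpha_s$ is held fixed.

Let $h_o=\mathbf p^2/m+2\gamma_o/mr$. Equation (14) is the value at the origin of $(h_o+\omega-E)^{-1}r^2f_1/3$, so
$$\frac{2F_1}{m\omega^2}=\int_0^\infty d\tau\,e^{-\omega\tau}A(\tau),\qquad A(\tau)=\frac{e^{E\tau}}3\big(e^{-h_o\tau}\,r^2f_1\big)(0).$$
The octet potential is positive, so its heat kernel is bounded by the free one. Since $f_1$ grows at most as $e^{|{\rm Im}\,k|r}$ times a power, $A$ grows at most as $e^{\max(E,0)\tau}$ times a power.

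Define $w$ by the convolution $\tau^3w=\frac32m^2\,A*A$. The Laplace transform of $\tau^3w$ is $6F_1^2/\omega^4$ for all $\omega>\max(E,0)$. Equation (34) becomes
$$\hat{\mathcal E}_3(\nu)=\mathcal E_3(\nu)-\int_0^\infty d\tau\,\tau^3\,[1-w(\tau)]\,C(\tau).\tag{A1}$$
The integral converges at large $\tau$ by assumption 2.

To compute $w$, write $F_1=\int_0^1\xi\,d(x^2\eta)$ in the variable $u$, where $x=u^2/[1-(1-u^2)E/\omega]$. This form is analytic in $\omega^{-1/2}$ near zero, so $F_1^2=\sum_nc_n\omega^{-n/2}$ converges for large $\omega$. By uniqueness of the Laplace transform,
$$w(\tau)=6\sum_{n\ge0}\frac{c_n\,\tau^{n/2}}{\Gamma(4+n/2)}=1-\frac{4(2C_A-C_f)}{\Gamma(9/2)}\,\alpha_s\sqrt{m\tau}+\dots\tag{A2}$$
The $c_n$ grow at most geometrically, so this series converges for every $\tau$. Since $C\sim\tau^{-4}$, it also shows that Eq. (A1) converges at $\tau=0$.

## Appendix B: The singlet wave function

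In an $S$-wave state, the $P$-wave octet feeds back into the vacuum channel through the source $j=\frac m3\int d\omega\,\rho_E\,r^2g$. Let $y_0$ be a vacuum-channel homogeneous solution that behaves as $1/r$ at the origin. Variation of constants gives, at second order in the electric dipole,
$$\frac{\phi(r)}{\phi(0)}=f_0(r)-\frac m3\int d\omega\,\rho_E\int_0^rdr'\,r'^4\big[f_0(r)y_0(r')-y_0(r)f_0(r')\big]g(r').\tag{B1}$$
This holds to all orders in $E/\Lambda$ and $\alpha_s\sqrt{m/\Lambda}$. Comparing it at $\kappa r\gg1$ with the solution of a given Schrödinger equation fixes the factor mentioned after Eq. (2). We carry out the comparison only at first order in $\alpha_s$ and at $E=0$.

With $\sigma=2\gamma_s+\gamma_o=(2C_f+C_A)m\alpha_s/4$, substitution in Eq. (7) verifies that
$$g=\frac{1-\gamma_sr}\omega-\frac{2m\sigma}{\kappa^4r}+\frac{4m\sigma}{\kappa^6r^3}\big[1-(1+\kappa r)e^{-\kappa r}\big].$$
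Only the exponential term, $g_{\rm exp}$, produces an $r$-independent correction to Eq. (B1) at large $r$. The other terms are non-zero powers of $r$ and belong to the $1/m$ expansion. Since $\int_0^\infty dr\,r^3g_{\rm exp}=-8m\sigma/\kappa^7$,
$$\frac{|R(0)|^2}{|R_{\rm Schr}(0)|^2}=1-\frac43(2C_f+C_A)\frac{\alpha_s}{\sqrt m}\int d\omega\,\frac{\rho_E}{\omega^{7/2}} .$$
This agrees with Eqs. (20) and (40) of Ref. [8], whose Euclidean moment is $\mathcal E^E_{5/2}=-\Gamma(7/2)\int d\omega\,\rho_E\,\omega^{-7/2}$.

## Appendix C: $D$-wave states

At leading order a $D$-wave width involves the $D$-wave singlet, $P$-wave octet, $S$-wave octet and $S$-wave singlet operators [17]. Consider a $^1D_2$ state, with
$$\phi=\tfrac12\phi^{ij}r^ir^jf_2,\qquad\langle O_1(^1D_2)\rangle=2N_c\,\phi^{ij*}\phi^{ij},$$
where $\phi^{ij}$ is symmetric and traceless.

The $P$-wave part of $r^i\phi$ is $\frac15r^2f_2\,\phi^{ij}r^j$. One dipole therefore produces the component $g_D(r)\,\phi^{ij}r^j\,\Pi_\omega e^i|{\rm vac}\rangle$. Its transform $\tilde g_D$ is given by Eq. (12) with $\ell=1$ and $\tilde j=4m\Phi_2$. In particular,
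$$g_D(0)=\frac{2F_D}{m\omega^2},\qquad F_D=4(m\omega)^2\int_\kappa^\infty ds\,(s+\gamma_o)\,\xi\,\Phi_2 .$$

A second dipole gives the $S$-wave amplitude $\phi^{ij}T_c^{ij}$, as in Sec. IV C, with
$$T_c^{ij}=\sum_{\omega_1,\omega_2}A_c\;\Pi_c\Pi_{\omega_2}e^{(i}\,\Pi_{\omega_1}e^{j)}|{\rm vac}\rangle,\qquad A_c=-2m\int_{\kappa_2}^\infty ds\,\xi_2\,\tilde g_D' .$$
The parentheses denote the symmetric traceless part. Equation (6) and rotational invariance give
$$\frac{\langle O_8(^1P_1)\rangle}{\langle O_1(^1D_2)\rangle}=\frac2{3N_cm^2}\int d\omega\,\frac{\rho_EF_D^2}{\omega^4},$$
$$\frac{\langle O_8(^1S_0)\rangle}{\langle O_1(^1D_2)\rangle}=\frac1{10N_c}\sum_{ij}\|T_8^{ij}\|^2,\qquad\frac{\langle O_1(^1S_0)\rangle}{\langle O_1(^1D_2)\rangle}=\frac15\sum_{ij}\|T_1^{ij}\|^2 .$$
For $E,\,m\alpha_s^2\ll\Lambda$ one has $g_D=r^2/5\omega+2/m\omega^2$. In that limit $F_D=1$ and $A_c=4(2\omega_1+\omega_2)/(m^2\omega_1^2\omega_2^3)$.
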